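# Lewis's regulator on Milnor complexes, without residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis showed that an explicit logarithmic current defines a regulator on the Zariski cohomology of the Milnor K-sheaf, and he compared it with Beilinson's regulator. We prove his whole theorem from one dimension count: the test forms vanish on small subvarieties, so they pair with Deligne classes on the complements. No residue or tame symbol is computed. The proof also gives the comparison of the two regulators in every degree.

## 1. The theorem

Let $X$ be a smooth complex projective variety of dimension $n$, and let $1\le m\le k$. Put
$$c=k-m,\qquad s=n-k,$$
so that a subvariety of codimension $c$ has dimension $s+m$. Write $\mathbb R(p)=(2\pi i)^p\mathbb R$ and $\pi_p(x)=\frac12(x+(-1)^p\bar x)$.

**The source.** The group $H^{c}_{\rm Zar}(X,\overline{\mathcal K}^M_{k,X})$ is the cohomology $H^c(G)$ of the Gersten complex [MS]
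$$G^p=\bigoplus_{\operatorname{codim}Z=p}K^M_{k-p}(\mathbb C(Z)).$$
Bloch's spectral sequence has an edge map $e:CH^k(X,m)\to H^c(G)$, recalled in §3. It is an isomorphism for $m\le2$ [MS].

**The target.** Put
$$\mathbb H=\big(H^{k-1,k-m}(X)+H^{k-m,k-1}(X)\big)\cap H^{2k-m-1}(X,\mathbb R(k-1)).$$
For $m=1$ the two summands coincide. For $m\ge2$, let $J$ be the operator on $\mathbb H$ that acts by $i$ on the first summand and by $-i$ on the second. Hodge projection gives a map
$$\mathrm{pr}:H^{2k-m}_{\mathcal D}(X,\mathbb R(k))=\frac{H^{2k-m-1}(X,\mathbb R(k-1))}{\pi_{k-1}F^kH^{2k-m-1}(X,\mathbb C)}\longrightarrow\mathbb H,$$
which is an isomorphism for $m\le 2$.

A *test form* is a smooth complex form on $X$ of type $(s+1,s+m)$ or $(s+m,s+1)$. By Poincaré duality, an element of $\mathbb H$ is determined by its integrals against closed test forms.

**The integrands.** For $f=(f_1,\dots,f_m)$ with $f_j\in\mathbb C(Z)^\times$, put $u_j=\log|f_j|$ and $\omega_j=df_j/f_j$. Define
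$$\rho(f)=\sum_{\ell=1}^m\theta_\ell,\qquad \theta_\ell=(-1)^{\ell-1}u_\ell\,du_1\wedge\dots\wedge\widehat{du_\ell}\wedge\dots\wedge du_m,$$
$$\xi(f)=\sum_{\ell=1}^m(-1)^{\ell-1}u_\ell\;\pi_{\ell-1}(\omega_1\wedge\dots\wedge\omega_{\ell-1})\wedge\pi_1\omega_{\ell+1}\wedge\dots\wedge\pi_1\omega_m .$$

**Theorem.** *There are homomorphisms $r_{\log},r_B:H^{k-m}_{\rm Zar}(X,\overline{\mathcal K}^M_{k,X})\to\mathbb H$ with the following properties. Here $\zeta=\sum_\alpha\{f_\alpha\}_{Z_\alpha}\in G^c$ is any cocycle, written in any way as a sum of symbols, and $w$ is any closed test form. All integrals converge absolutely.*

*(i) The map $r_{\log}$ is given by*
$$\int_Xr_{\log}[\zeta]\wedge w=i^{m-1}(2\pi i)^c\sum_\alpha\int_{Z_\alpha}\rho(f_\alpha)\wedge w.\tag{1}$$

*(ii) We have $r_B\circ e=\mathrm{pr}\circ r_{\mathcal D}$, where $r_{\mathcal D}$ is the Beilinson regulator on $CH^k(X,m)$, and*
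$$\int_Xr_B[\zeta]\wedge w=(2\pi i)^c\sum_\alpha\int_{Z_\alpha}\xi(f_\alpha)\wedge w.\tag{2}$$

*(iii) For every $m$,*
$$r_{\log}=m\,2^{1-m}J^{m-1}r_B,\tag{3}$$
*where $J^0$ is the identity. In particular, for $m\le2$ both maps are regulators $CH^k(X,m)\to H_{\mathcal D}^{2k-m}(X,\mathbb R(k))$, and $r_B=r_{\mathcal D}$. They agree for $m=1$, and $r_{\log}=Jr_{\mathcal D}$ for $m=2$.*

This contains the Main Theorem of [Le]. The constant in (1) is the Tate twist, left implicit there, which moves a real current into $\mathbb R(k-1)$. Dividing (2) by $(2\pi i)^n$ gives the normalization of [Le, Proposition 3.0]. The sum over $\ell$ printed in that proposition is to be read as the one inside $\xi$.

## 2. Earlier proofs, and what is new

References to [Le] are to the arXiv version. Lewis proves (i) by three separate analytic arguments, listed in the table below. A fourth argument proves (ii) for the classes that lift to $CH^k(X,m)$. Part (iii), for $m\le2$, is left to the reader.

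Explicit regulator currents were also constructed by Goncharov [Go], Kerr [Ke], and Kerr, Lewis and Müller-Stach [KLM]. Burgos Gil, Feliu and Takeda [BFT] identified the cubical form of Goncharov's map with Beilinson's regulator. These works offer another route to the theorem, through a residue formula for the currents and a separate comparison theorem. We use neither.

The starting point here is Lewis's fourth argument. He observes that test forms vanish on subvarieties of codimension $>c$, so the regulator of a class in $CH^k(X,m)$ can be computed on the complement of such a subvariety.

**The new point is that no lift to $CH^k(X,m)$ is needed.** Every Gersten cochain gives a higher Chow class away from codimension $c+1$, and this is enough to pair it with a closed test form. For a cocycle, the class extends across one more codimension. This is exactly enough for the pairing to kill exact test forms. The three analytic arguments then become unnecessary:

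| Property of the current | Proof in [Le] | Proof here |
|---|---|---|
| Respects the Steinberg relation | Direct image on $(\mathbb P^1)^{m-1}$ and $\bar\partial$-regularity | The pairing is defined on $G^c$ from the start |
| Is $\partial\bar\partial$-closed on cocycles | Tube residues, matched with a formula for the tame symbol | A count of types (Step 2) |
| Vanishes on coboundaries | Poincaré–Lelong, Chern forms and cut-offs on $(\mathbb P^1)^{m+1}$ | Consecutive maps of an exact sequence compose to zero |

We also obtain two statements beyond those of [Le]: the map $r_B$ is defined on the whole group $H^c(G)$, and the comparison (3) holds for all $m$.

The inputs are the general facts (A)–(C) below, which already underlie §0 and §3 of [Le]. Lewis needs them for (ii) and (iii), and we make them yield (i) as well. Fact (A) is purely algebraic, (B) describes Deligne cohomology, and (C) lists formal properties of $r_{\mathcal D}$. None of them provides a regulator on $H^c(G)$, and no compatibility of regulators with residues is assumed.

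## 3. Standard facts

### (A) Higher Chow groups

Put
$$A^p_j=\varinjlim_D CH^k(X\setminus D,\,j),$$
where $D$ runs over the Zariski closed subsets of codimension $>p$.

For a field $F$, the product of units gives an isomorphism $K_j^M(F)\cong CH^j(F,j)$ [NS, To]. Bloch's localization sequence [Bl1, Bl3] therefore gives, in the limit, exact sequences
$$A^p_{k-p+1}\longrightarrow A^{p-1}_{k-p+1}\xrightarrow{\ \delta\ }G^p\xrightarrow{\ \iota\ }A^p_{k-p}.\tag{4}$$
The first map is restriction, and $\iota$ is push-forward. These sequences belong to the exact couple that defines Bloch's spectral sequence. Its differential $\delta\iota:G^{p-1}\to G^p$ is, up to sign, the Gersten differential ([MS]; see also [Zh, §2]).

The image in $A^c_m$ of a class $z\in CH^k(X,m)$ has the form $\iota\zeta$ for a cocycle $\zeta\in G^c$. By definition, $e(z)=[\zeta]$.

### (B) Real Deligne cohomology

Let $U$ be smooth and quasi-projective. Choose a *good compactification* $\bar U$, meaning a smooth projective one whose boundary $E$ is a simple normal crossing divisor. We use three terms.

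- A *logarithmic form* lies locally in the algebra generated by the smooth forms on $\bar U$ and by $\log|z|$, $dz/z$, $d\bar z/\bar z$, for local equations $z$ of the components of $E$.
- A *relative form* is a smooth form on $\bar U$ whose pull-back to each component of $E$ is zero. Relative forms are stable under $\partial$, $\bar\partial$ and conjugation.
- A *current* is a continuous linear functional on relative forms.

A logarithmic form $\phi$ defines the current $v\mapsto\int_U\phi\wedge v$, compatibly with $d$. This is the content of the next lemma. It is standard, but we include the proof because it is the only estimate we need.

**Lemma.** *Let $\phi$ be logarithmic and $v$ relative. If $\phi\wedge v$ has top degree, it is absolutely integrable. If its degree is one less, then $\int_Ud(\phi\wedge v)=0$.*

*Proof.* By a partition of unity, assume that $v$ is supported in a small polydisc where $E=\{z_1\cdots z_q=0\}$. Write $z_j=r_je^{it_j}$ for $j\le q$. Use the coframe formed by $dr_j/r_j$, $dt_j$ and the differentials of the remaining real coordinates.

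The coefficients of $\phi$ are $O(\prod_j|\log r_j|^M)$ for some $M$. The coefficients of $v$ are smooth in polar coordinates and vanish on each face $r_j=0$. For terms containing $dr_j$, this holds because $dr_j=r_j\cdot dr_j/r_j$. For the other terms, it holds because $v$ pulls back to zero on that face. So the coefficients of $v$ are $O(r_1\cdots r_q)$.

This proves integrability. It also bounds the boundary terms on $r_j=\varepsilon$ in Stokes' theorem by $O(\varepsilon|\log\varepsilon|^M)$, which tends to $0$. ∎

The group $H^j_{\mathcal D}(U,\mathbb R(p))$ consists of the pairs $(a,b)$ satisfying
$$da=0,\qquad db=\pi_{p-1}a,$$
where $a\in F^p$ has degree $j$, and $b$ is $\mathbb R(p-1)$-valued of degree $j-1$. These are taken modulo the pairs $(da',\,\pi_{p-1}a'-db')$, where $a'\in F^p$ and $b'$ is $\mathbb R(p-1)$-valued.

One may use either logarithmic forms or currents in this description: the map between them is a filtered quasi-isomorphism that respects conjugation ([Bu]; [BKK, §5]). The usual operations are as follows ([EV]; [Ja]; [BKK, §5]).

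- Restriction to an open subset is pull-back of logarithmic forms.
- The Gysin map of a closed immersion of smooth varieties, of codimension $c$, is $(2\pi i)^c$ times the direct image of currents.
- On logarithmic forms, the product of classes of weights $p$ and $q$ is
$$(a,b)\cup(a',b')=\big(a\wedge a',\ b\wedge\pi_qa'+(-1)^{\deg a}\pi_pa\wedge b'\big).\tag{5}$$

### (C) The Beilinson regulator

For smooth quasi-projective $U$, the maps
$$r_{\mathcal D}:CH^p(U,j)\to H_{\mathcal D}^{2p-j}(U,\mathbb R(p))$$
commute with these three operations, and they send a unit $f$ to $(df/f,\log|f|)$ ([Be], [Bl2], [Ja]). These compatibilities are displayed as a diagram in [KLM, §4].

## 4. Proof of the theorem

Let $D\subset X$ be closed and $U=X\setminus D$. Choose a good compactification with a morphism $\sigma:\bar U\to X$ extending the inclusion. We use two remarks about types.

**(T1)** A smooth $(p,q)$-form on $X$ with $\max(p,q)>\dim D$ pulls back to a relative form on $\bar U$. Indeed, on each boundary component the holomorphic map $\sigma$ has rank at most $\dim D$. We omit $\sigma^*$ from the notation.

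**(T2)** A current in $F^k$ kills forms of holomorphic degree $>s$, since $s=n-k$. Its conjugate kills forms of antiholomorphic degree $>s$.

### Step 1. The pairing exists when $\operatorname{codim}D>c$

Let $w$ be a closed test form. Since $\dim D<s+m$, it is relative by (T1). For a class $x\in H_{\mathcal D}^{2k-m}(U,\mathbb R(k))$ represented by currents $(a,b)$, put
$$\langle x,w\rangle=b(w).$$
This does not depend on the representative. Indeed, $(db')(w)=0$ because $w$ is closed, and $(\pi_{k-1}a')(w)=0$ by (T2), because both degrees of $w$ exceed $s$.

For a logarithmic representative the pairing is $\int_Ub\wedge w$. It is therefore independent of the compactification, and it is unchanged when $D$ is enlarged within codimension $>c$. By (C), we obtain a homomorphism
$$\Phi_w:A^c_m\to\mathbb C,\qquad\Phi_w(z)=\langle r_{\mathcal D}z,w\rangle .$$
It is linear in $w$, and $\overline{\Phi_w(z)}=(-1)^{k-1}\Phi_{\bar w}(z)$.

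When $D=\emptyset$, every class has a representative $(0,b)$ with $b$ closed. Hence
$$\Phi_w(z)=\int_X\mathrm{pr}(r_{\mathcal D}z)\wedge w\qquad\text{for }z\in CH^k(X,m).\tag{6}$$

### Step 2. It kills exact test forms when $\operatorname{codim}D>c+1$

Let $w$ be an exact test form. By the $\partial\bar\partial$-lemma on $X$,
$$w=\partial\bar\partial\eta=d\bar\partial\eta,$$
with $\eta$ of type $(s,s+m-1)$ or $(s+m-1,s)$. Now $\dim D<s+m-1$, so by (T1) *the form $\eta$ is also relative*. Hence
$$\pm2\,b(w)=2\,(db)(\bar\partial\eta)=a(d\eta)-a(\partial\eta)+(-1)^{k-1}\bar a(\bar\partial\eta)=0.$$
The first term vanishes because $da=0$, and the other two vanish by (T2).

Thus, for exact $w$, the map $\Phi_w$ is zero on the image of $A^{c+1}_m\to A^c_m$.

### Step 3. Construction of $r_B$ and proof of (ii)

Consider the number $\Phi_w(\iota\zeta)$, for $\zeta\in G^c$ and a closed test form $w$.

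- If $\zeta$ is a coboundary, it lies in the image of $\delta$. Then $\iota\zeta=0$, by (4) with $p=c$.
- If $\zeta$ is a cocycle, then $\delta\iota\zeta=0$. So $\iota\zeta$ comes from $A^{c+1}_m$, by (4) with $p=c+1$. By Step 2, $\Phi_w(\iota\zeta)$ depends only on the cohomology class of $w$.

Poincaré duality now gives a unique homomorphism $r_B:H^c(G)\to\mathbb H$ with
$$\int_Xr_B[\zeta]\wedge w=\Phi_w(\iota\zeta).$$
Its values have coefficients in $\mathbb R(k-1)$ by the conjugation rule of Step 1. By (6) and the definition of $e$, we have $r_B\circ e=\mathrm{pr}\circ r_{\mathcal D}$.

It remains to evaluate $\Phi_w\circ\iota$ on a symbol $\{f\}_Z$. Choose a closed subset $D\subsetneq Z$ such that $V=Z\setminus D$ is smooth and all the $f_j$ are units on $V$. Then $\iota\{f\}_Z$ is the push-forward of the product of these units along the closed immersion $V\to X\setminus D$. By (5) and induction on $m$,
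$$(\omega_1,u_1)\cup\dots\cup(\omega_m,u_m)=\big(\omega_1\wedge\dots\wedge\omega_m,\ \xi(f)\big).$$
So (C) and the description of the Gysin map give
$$\Phi_w(\iota\{f\}_Z)=(2\pi i)^c\int_Z\xi(f)\wedge w .$$
Summing over symbols proves (2).

On a good compactification of $V$ mapping to $Z$, the forms $\xi(f)$ and $\theta_\ell$ are logarithmic. Every test form is relative there, because the boundary has dimension less than $s+m$. So all the integrals in the theorem converge absolutely, by the Lemma.

### Step 4. Proof of (i) and (iii)

Keep $Z$, $f$ and $V$ as above, and let $w$ be closed of type $(s+1,s+m)$. For $\ell<m$,
$$\theta_\ell-\theta_{\ell+1}=d\Big(u_\ell u_{\ell+1}\bigwedge_{j\ne\ell,\ell+1}du_j\Big).$$
By the Lemma, the integrals $\int_Z\theta_\ell\wedge w$ therefore have a common value $I$. In particular,
$$\int_Z\rho(f)\wedge w=mI.$$

On $V$ the form $w$ has top antiholomorphic degree, so $\bar\omega_j\wedge w=0$. Modulo the $\bar\omega_j$, we have $\pi_1\omega_j\equiv\frac12\omega_j\equiv du_j$, and for $\ell\ge2$,
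$$\pi_{\ell-1}(\omega_1\wedge\dots\wedge\omega_{\ell-1})\equiv2^{\ell-2}\,du_1\wedge\dots\wedge du_{\ell-1}.$$
Consequently
$$\int_Z\xi(f)\wedge w=\Big(1+\sum_{\ell=2}^m2^{\ell-2}\Big)I=2^{m-1}I,$$
and so
$$\int_Z\rho(f)\wedge w=m\,2^{1-m}\int_Z\xi(f)\wedge w.\tag{7}$$

Now *define* $r_{\log}:H^c(G)\to\mathbb H$ by (3). A form of type $(s+1,s+m)$ pairs only with the component in $H^{k-1,k-m}$, on which $J^{m-1}$ acts by $i^{m-1}$. So (2) and (7) give (1) for such forms.

Complex conjugation gives (1) for the other type, since $\rho(f)$ is real and conjugation multiplies both $r_{\log}[\zeta]$ and $i^{m-1}(2\pi i)^c$ by $(-1)^{k-1}$. This proves (i), together with (3).

Finally, for $m=1,2$ we have $m2^{1-m}=1$, and $e$ and $\mathrm{pr}$ are isomorphisms. The remaining assertions of (iii) follow from (ii) and (3). ∎
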